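\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\PP{\mathbb{P}}
\title{Chains of friable integers in the divisor graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By a \emph{chain} we mean a path in the divisor graph: a finite sequence of distinct positive integers such that, of any two consecutive terms, one divides the other. Let $S(x,y)$ be the set of integers $n\le x$ that are $y$-friable, that is, free of prime factors exceeding $y$. Let $\Psi(x,y)$ be its cardinality, and $f(x,y)$ the greatest number of terms of a chain in $S(x,y)$. For example, the chain
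$$1-27-9-18-6-3-12-24-8-16-4-2$$
shows that $f(30,3)=\Psi(30,3)=12$. When $y=x$, on the other hand, every chain misses almost all the integers. After work of Pollington \cite{POL}, Pomerance \cite{POM} and Tenenbaum \cite{TEN}, Saias \cite{AEDD} proved that $f(x,x)\asymp x/\log x$. Our first result gives the order of magnitude of $f(x,y)$ whatever the relative sizes of $x$ and $y$. We put $u=\log x/\log y$.

\begin{theorem}
Uniformly for $x\ge y\ge2$, we have
$$f(x,y)\asymp \Psi(x,y)\,\frac{\log(2u)}{\log(uy)}.$$
\end{theorem}

We ask next when a single chain can exhaust $S(x,y)$. Call a chain \emph{closed} if one of its two extreme terms divides the other. Mazet \cite{MAZ} showed that the divisor graph on $S(x,y)$ is Hamiltonian when $y$ is fixed and $x$ is large enough, and Chadozeau \cite{CHA} gave sufficient conditions on $x$ and $y$ for this to hold. We prove a condition of the same kind together with a converse, and so show that the threshold is of order $\log x$.

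\begin{theorem}
There are absolute constants $C$ and $x_0$ with the following properties.

{\rm(i)} If $x\ge C\prod_{p\le y}p^2$, then $S(x,y)$ can be ordered into a closed chain. In particular this holds for $y\le(\frac12-\varepsilon)\log x$ and $x\ge x_1(\varepsilon)$.

{\rm(ii)} If $x\ge x_0$ and $y\ge5\log x$, then $f(x,y)<\Psi(x,y)$.
\end{theorem}

In 2021, Saias obtained $f(x,y)\sim\Psi(x,y)$ for $y=o(\log x)$ (Theorem 1.2 of the preprint of \cite{E5}). We show that there is an asymptotic formula as far as any power of $\log x$.

\begin{theorem}
Put $\theta=\min(1,\log\log x/\log y)$. There is a continuous function $\kappa:[0,1]\to[0,1]$ such that
$$f(x,y)=(\kappa(\theta)+o(1))\Psi(x,y)$$
as $x\to\infty$, uniformly for $2\le y\le x$. Moreover $\kappa(t)\asymp t$, and $\kappa(t)=1$ if and only if $t=1$.
\end{theorem}

\begin{corollary}
Let $x\to\infty$. We have $f(x,y)\sim\Psi(x,y)$ if and only if $y\le(\log x)^{1+o(1)}$. We have $f(x,y)\asymp\Psi(x,y)$ if and only if $y\le(\log x)^{O(1)}$.
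\end{corollary}

We do not claim that the constants $\frac12$ and $5$ in Theorem 2 are best possible. Note also that Theorem 3 gives no asymptotic equivalent when $\theta\to0$, so it does not bear on the conjecture $f(x,x)\sim cx/\log x$ of \cite{E5}.

Our long chains are built on integers with dense divisors. We pass from the multiples of one prime to those of a neighbouring prime through the product of the two, as in the constructions of Tenenbaum \cite{TEN}, Mazet and Saias \cite{E4}, and Saias \cite{E5}. The upper bound in Theorem 1 is deduced from Saias's recent bound for unions of disjoint chains \cite{E6}. For Theorem 3 we cut the graph into local pieces, in the spirit of the work of Mazet \cite{MAZ} and McNew \cite{MCN} on path partitions. The main step is then Lemma 7, which merges any $o(\Psi(x,y))$ disjoint chains into one at negligible cost.

\section{Notation and quoted results}

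The letter $p$ denotes a prime, and $P^+(n)$, $P^-(n)$ are the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. Prime factors are always counted with multiplicity. For an integer $q\ge2$, let $v_q(n)$ be the greatest $j$ with $q^j\mid n$. We write $n=a_z(n)b_z(n)$, where $a_z(n)$ is the largest $z$-friable divisor of $n$. For odd $m\le x$ we put
$$\cK(m)=\{2^im: i\ge0,\ 2^im\le x\}.$$
Any ordering of $\cK(m)$ is a chain. The symbol $\Psi$ alone stands for $\Psi(x,y)$.

The Schinzel--Szekeres function is defined by $F(1)=1$ and, for $n=p_1\cdots p_k$ with $p_1\ge\dots\ge p_k$, by
$$F(n)=\max_{j\le k}\,p_1\cdots p_{j-1}p_j^2=n\max_{p\mid n}\frac{p}{a_{p-1}(n)}.$$
We have $F(n)\ge n$, $F(d)\le F(n)$ when $d\mid n$, and
\begin{equation}\label{Fab}
F(ab)=\max(F(b),bF(a))\qquad\text{if }P^+(a)\le P^-(b).
\end{equation}
Let $A(X,y)$ be the number of $y$-friable $n$ with $F(n)\le X$. By Theorem 1 of \cite{EDD} (see also Lemma 2.7 of \cite{E6}),
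\begin{equation}\label{AX}
A(X,\infty)\gg X/\log(2X)\qquad(X\ge1).
\end{equation}

Theorem 1.1 of the preprint \cite{E6} states that, for $1\le k\le X$, any $k$ disjoint chains of integers $\le X$ contain $O(X/\max(1,\log(X/k)))$ integers in all. By separating the cases $k\le X/\sqrt z$ and $k>X/\sqrt z$, we see that this number is
\begin{equation}\label{many}
\ll X/\log z+k\sqrt z\qquad(z\ge2).
\end{equation}

Let $\alpha=\alpha(x,y)>0$ be defined by $\sum_{p\le y}\log p/(p^\alpha-1)=\log x$. The following estimates hold uniformly for $x\ge y\ge2$. The first two are contained in Theorems 2 and 3 of \cite{HT}, and the third in Theorem 2.4 of \cite{BT}.
\begin{gather}
\alpha=\frac{\log(1+y/\log x)}{\log y}\Big(1+O\Big(\frac{\log\log(1+y)}{\log y}\Big)\Big),\label{alpha}\\
\Psi(cx,y)=c^\alpha\Psi(x,y)\Big(1+O\Big(\frac1u+\frac{\log y}{y}\Big)\Big)\qquad(1\le c\le y),\label{up}\\
\Psi(x/d,y)\ll d^{-\alpha}\Psi(x,y)\qquad(d\ge1).\label{down}
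\end{gather}
By \eqref{alpha}, we have $\alpha\ll1$, and $\alpha=1-\theta+o(1)$ as $x\to\infty$.

\section{Proof of Theorem 1}

We begin with two combinatorial lemmas, which will also serve later.

\begin{lemma}
Let $\cT$ be a tree in the divisor graph whose vertices are odd integers $\le x$. Suppose that its edges are coloured with positive integers, that edges with a common end have different colours, and that $4^cm\le x$ whenever $m$ is an end of an edge of colour $c$.

Let $\cC_1,\dots,\cC_k$, where $k\ge0$, be disjoint chains that avoid all the sets $\cK(m)$, $m\in\cT$. Suppose that there are $2k$ distinct vertices $e_1,e_1',\dots,e_k,e_k'$ of $\cT$ such that $e_i$ divides the first term of $\cC_i$ and $e_i'$ divides its last term.

Then the union of the $\cC_i$ and of the $\cK(m)$, $m\in\cT$, can be ordered into a closed chain.
\end{lemma}

\begin{proof}
An edge $m-m'$ of colour $c$ provides two links between $\cK(m)$ and $\cK(m')$, namely $2^jm-2^jm'$ for $j=2c-1$ and $j=2c$. The chain $\cC_i$ provides the link $e_i-\cC_i-e_i'$ between $\cK(e_i)$ and $\cK(e_i')$. The ends of all these links are distinct integers.

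We form a multigraph whose vertices are the sets $\cK(m)$. First take as edges the $k$ links provided by the $\cC_i$. Then root $\cT$ and work from the leaves to the root, adding one or both of the links between $\cK(m)$ and its parent so as to make the degree of $\cK(m)$ even. The degree of the root is then even too, because the sum of the degrees is even. The multigraph is connected, so it has an Euler circuit.

If there is no link, there is nothing to prove. Otherwise each passage of the circuit through $\cK(m)$ enters at one element and leaves at another, and these two are adjacent. It remains to insert the unused elements of $\cK(m)$ during one of these passages.
\end{proof}

\begin{lemma}
Let $\cP$ be a finite set of odd primes and let $X\ge1$. The divisor graph contains a tree of maximum degree at most $5$, whose vertices are integers $\le X$ composed of primes from $\cP$, and which contains every such integer $n$ with $F(n)\le X$.
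\end{lemma}

\begin{proof}
Let $n>1$ be composed of primes from $\cP$, with $F(n)\le X$, and let $p=P^-(n)$. If $p=\min\cP$, draw the edge $n-n/p$. Otherwise let $p'$ be the predecessor of $p$ in $\cP$, and draw the two edges
$$n-np'-np'/p.$$
Here $np'<F(n)\le X$. In both cases $n$ is joined to a smaller integer at which $F$ is still at most $X$. By induction, every vertex is connected to $1$.

An integer can occur in the four roles $n$, $n/p$, $np'$ and $np'/p$, and in each role it determines $n$. (In the last two, $p'$ is its least prime factor.) Its degree is therefore at most $1+1+2+1$. Any spanning tree of this graph will do.
\end{proof}

The edges of a tree of maximum degree $D$ can be properly coloured with $D$ colours. Apply Lemma 2 to the odd primes $\le y$ with $X=x/2^{10}$, and then Lemma 1 with $k=0$. Replacing $n$ by its odd part does not increase $F(n)$, so
\begin{equation}\label{fA}
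f(x,y)\ge A(x/2^{10},y).
\end{equation}
Saias \cite{E5} has this inequality with $2$ in place of $2^{10}$. The next three lemmas prepare the estimation of its right-hand side.

\begin{lemma}
For $K\ge2$, $z\ge2$ and $1\le X\le z^K$, we have $A(X,z)\gg_K X/\log(2X)$.
\end{lemma}

\begin{proof}
For $K=2$ this is \eqref{AX}, because $P^+(n)^2\le F(n)$. Assume it for $K$, and let $X\le z^{K+1/2}$. We may take $X$ large. A prime with $X^{1/(K+1)}<p\le X^{1/(K+1/2)}$ satisfies $p\le z$, $p^2\le X$ and $X/p\le p^K$. Summing over these primes, we deduce from \eqref{Fab} and Mertens' theorem that
$$A(X,z)\ge\sum_pA(X/p,p)\gg_K X/\log(2X).\qedhere$$
\end{proof}

Say that $n$ is \emph{$(T,K)$-regular} if $a_{p-1}(n)\ge p^K$ for every prime factor $p>T$ of $n$. For $T\ge1$, a $(T,1)$-regular integer satisfies $F(n)\le Tn$.

\begin{lemma}
Let $K\ge1$ and $T\ge2$, with $T^{1-\alpha}\ge2$. All but $O_K(T^{\alpha-1}\Psi)$ elements of $S(x,y)$ are $(T,K)$-regular.
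\end{lemma}

\begin{proof}
Let $2\le z\le y$. For $b\in S(x,y)$ with $P^-(b)>z$, put $X_b=\min(x/b,z^{2K})$. Dickman's theorem gives $\Psi(zX_b,z)\gg_K zX_b$. By \eqref{up}, the number of $n\in S(x,y)$ with $a_z(n)\le z^{2K}$ is thus at most
$$\sum_bX_b\ll_K\frac1z\sum_b\Psi(zX_b,z)\le\frac{\Psi(zx,y)}z\ll z^{\alpha-1}\Psi.$$
If $n$ fails to be regular at $p$, choose $j\ge0$ so that $z=T^{2^j}$ satisfies $z<p\le z^2$. Then $a_z(n)\le z^{2K}$. Summing over $j$ gives the result.
\end{proof}

We now put
$$w=w(x,y)=\max\big(2,y^{1/\log(eu)}\big).$$
Then $2\le w\le y$ and $\log w\asymp\log(uy)/\log(2u)$. We have to show that $f(x,y)\asymp\Psi/\log w$.

\begin{lemma}
There are absolute constants $C_0$ and $u_0\ge1$ such that $(1-\alpha)\log w\le C_0$ always, and $(1-\alpha)\log w\ge1/3$ when $u\ge u_0$.
\end{lemma}

\begin{proof}
For the first assertion we may assume $\alpha<1$. The definition of $\alpha$ gives
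$$\log x\ge y^{(1-\alpha)/2}\sum_{\sqrt y<p\le y}\frac{\log p}p\gg y^{(1-\alpha)/2}\log y.$$
Hence $(1-\alpha)\log y\ll\log(eu)$, which suffices. The second assertion is clear if $\alpha\le1/2$. Otherwise
$$\log x\ll\sum_{p\le y}\frac{\log p}{p^\alpha}\ll\max(1,y^{1-\alpha})\log y,$$
so that $(1-\alpha)\log y\ge\frac12\log(eu)$ for $u$ large.
\end{proof}

\noindent\textbf{The lower bound.} If $u\le2u_0+22$, then \eqref{fA} and Lemma 3 give $f(x,y)\gg x/\log x\gg\Psi/\log w$. Suppose that $u>2u_0+22$. Let $C_1$ be a large absolute constant, and put
$$T=\min(y,w^{C_1}),\quad x'=x/(2^{10}T),\quad \alpha'=\alpha(x',y),\quad\Psi'=\Psi(x',y).$$
Since $\log x'/\log y\ge u-11\ge u/2$, we have $w\le w(x',y)\le w^2$. Lemma 5 gives
\begin{equation}\label{aprime}
1/6\le(1-\alpha')\log w\le C_0.
\end{equation}
Applying \eqref{up} once with $c=T$ and ten times with $c=2$, we get $\Psi\ll T\Psi'$. By \eqref{fA}, it is enough to prove
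\begin{equation}\label{goal}
A(Tx',y)\gg T\Psi'/\log w.
\end{equation}

At least three quarters of the $n\in S(x',y)$ satisfy $F(n)\le Tn$. This is trivial if $T=y$, and otherwise follows from Lemma 4, since $T^{\alpha'-1}\le e^{-C_1/6}$. If $\alpha'<1/2$, then $w$ and $T$ are bounded, and \eqref{goal} follows.

If $\alpha'\ge1/2$, then \eqref{down} and \eqref{aprime} give
$$\sum_{n\in S(x',y)}\log\frac{x'}{b_w(n)}=\int_1^\infty\Psi\Big(\frac{x'}t,y\Big)\frac{dt}t+\sum_{p\le w}\sum_{j\ge1}\Psi\Big(\frac{x'}{p^j},y\Big)\log p\ll\Psi'\log w.$$
So for an absolute constant $C_2$, at least half of the $n\in S(x',y)$ satisfy both $F(n)\le Tn$ and $x'/b_w(n)\le w^{C_2}$. Let $\cB$ be the set of values of $b_w(n)$ at these $n$. Then $\sum_{b\in\cB}x'/b\ge\Psi'/2$, and $F(b)\le Tx'$ for $b\in\cB$. By \eqref{Fab} and Lemma 3,
$$A(Tx',y)\ge\sum_{b\in\cB}A(Tx'/b,w)\gg\frac T{\log w}\sum_{b\in\cB}\frac{x'}b.$$
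This proves \eqref{goal}.

\medskip
\noindent\textbf{The upper bound.} We may assume that $w$ is large. By \eqref{down} and Lemma~5,
\begin{equation}\label{flat}
\Psi(x/d,y)\ll\Psi/d\qquad(1\le d\le w^2).
\end{equation}
Let $J$ be the greatest integer with $4^J\le\sqrt{\log w}$. For $0\le j\le J$, put
$$z_j=w^{4^{-j}},\qquad X_j=w^{2^{-j}}=z_j^{2^j},\qquad r_j=\lceil2^{j-2}\rceil.$$
Thus $z_j\ge\exp\sqrt{\log w}$. Let $\cD_0=\{1\}$, and for $j\ge1$ let $\cD_j$ be the set of products of $r_j$ primes from $(z_j,z_{j-1}]$. The elements of $\cD_j$ are at most $w$. For $j\ge1$ we have
$$\sum_{d\in\cD_j}\frac1d\le2^{-r_j}\prod_{z_j<p\le z_j^4}(1-2/p)^{-1}\ll2^{-r_j},$$
and the final bound also holds for $j=0$.

Let $\cB_j$ be the set of $b\in S(x,y)$ that have a divisor in $\cD_j$ and satisfy $P^-(b)>z_j$ and $x/b\le X_j$. For $0\le i<2^j$, consider those $b\in\cB_j$ with $z_j^i\le x/b\le z_j^{i+1}$. The products $ab$ with $a\le x/(bz_j^i)$ are distinct elements of $S(x/z_j^i,y)$, each with a divisor in $\cD_j$. Since $x/b\le2z_j^i\lfloor x/(bz_j^i)\rfloor$, we obtain from \eqref{flat}
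\begin{equation}\label{Bj}
\sum_{b\in\cB_j}\frac xb\le2\sum_{0\le i<2^j}z_j^i\sum_{d\in\cD_j}\Psi\Big(\frac x{dz_j^i},y\Big)\ll2^{j-r_j}\Psi.
\end{equation}

We claim that all but $O(\Psi/\log w)$ of the $n\in S(x,y)$ satisfy $b_{z_j}(n)\in\cB_j$ for some $j\le J$. Suppose first that $x/b_{z_j}(n)\le X_j$ for some $j\le J$, and take $j$ minimal. If $j\ge1$, then
$$b_{z_j}(n)/b_{z_{j-1}}(n)>X_{j-1}/X_j=z_{j-1}^{2^{j-2}},$$
so this quotient has at least $r_j$ prime factors. Hence $b_{z_j}(n)\in\cB_j$, and this is also true if $j=0$.

For the remaining $n$, put $z=z_J$ and $Y=\sqrt{X_J}$. Either $n<x/Y$ or $a_z(n)>Y$, and in the second case $n$ has a $z$-friable divisor in $(Y,Yz]$. By \eqref{flat} and Rankin's method, the number of these $n$ is
$$\ll\frac\Psi Y+\Psi\,Y^{-1/\log z}\prod_{p\le z}\big(1-p^{-1+1/\log z}\big)^{-1}\ll\Psi\exp(-2^{J-1})\log w.$$
As $2^J\gg(\log w)^{1/4}$, the claim follows.

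Now take a chain in $S(x,y)$ and fix $j\le J$. By \eqref{flat}, deleting the terms $\le x/z_j$ removes $O(\Psi/z_j)$ integers and leaves $O(\Psi/z_j)$ chains. In each of these the ratios of consecutive terms are less than $z_j$, so $b_{z_j}(n)$ is constant. The chains on which its value is $b$ become, on division by $b$, disjoint chains of integers $\le x/b$. By \eqref{many} and \eqref{Bj}, the number of terms $n$ of the original chain with $b_{z_j}(n)\in\cB_j$ is therefore
$$\ll\frac1{\log z_j}\sum_{b\in\cB_j}\frac xb+\frac\Psi{\sqrt{z_j}}\ll\frac{8^j2^{-r_j}\Psi}{\log w}+\Psi\exp\big(-\tfrac12\sqrt{\log w}\big).$$
Summing over $j\le J$, we get $f(x,y)\ll\Psi/\log w$. Theorem 1 is proved.

\section{Proof of Theorem 2}

\noindent\textbf{Assertion (i).} The case $y<3$ is trivial, so let $y\ge3$. Put $\vartheta=\sum_{p\le y}\log p$. The hypothesis is $x\ge Ce^{2\vartheta}$.

\begin{lemma}
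Let $\cU$ be a set of odd $y$-friable integers in $(X/5,X]$, and let $\cV$ be the set of integers $\le X/5$ that divide an element of $\cU$. Then
$$(\vartheta+1)|\cV|\ge|\cU|\log(X/15).$$
\end{lemma}

\begin{proof}
Let $q$ be either $9$ or a prime in $[5,y]$. The quotients $n/q^j$, with $n\in\cU$ and $1\le j\le v_q(n)$, belong to $\cV$. They are distinct, because the ratio of two elements of $\cU$ is less than $5$. Thus $\sum_{n\in\cU}v_q(n)\le|\cV|$. Multiply by $\log q$ and sum over $q$. The result follows from $\sum_q\log q\le\vartheta+1$ and $\sum_qv_q(n)\log q\ge\log(n/3)$.
\end{proof}

We construct a coloured tree $\cT$ on the odd elements of $S(x/4,y)$ by joining each vertex $m>1$ to one of its proper divisors. For $i\ge1$ put $X_i=x/(4\cdot5^{i-1})$, and let $I$ be the least index with $X_I<15e^{\vartheta+1}$.

For $1\le i<I$, Lemma 6 and Hall's theorem assign to the odd $y$-friable $m\in(X_{i+1},X_i]$ pairwise distinct divisors $\le X_{i+1}$. We join each $m$ to its divisor by an edge of colour $i$. These edges form a matching, and $4^iX_i\le x$.

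We join each vertex $m\in(1,X_I]$ to $m/P^+(m)$. These last edges form a tree of maximum degree at most $\pi(y)$, which we colour properly with $I,\dots,I+\pi(y)-1$. We need $4^{I+\pi(y)-1}X_I\le x$, that is,
$$4^{\pi(y)-1}\le(5/4)^{I-1}.$$
Now $5^{I-1}=x/(4X_I)>Ce^{\vartheta-1}/60$, and $\pi(y)=o(\vartheta)$ as $y\to\infty$. So the inequality holds for all $y$ if $C$ is large enough.

The elements of $S(x,y)$ outside the sets $\cK(m)$, $m\in\cT$, fall into the chains $\cK(m)$ with $m$ odd and $x/4<m\le x$. If $C\ge15e^2$, Lemma 6 with $X=x$ gives $|\cV|\ge2|\cU|$. By Hall's theorem we can assign to each such $m$ two divisors $\le x/5$, all these divisors being distinct. They are vertices of $\cT$, so Lemma 1 gives (i).

\medskip
\noindent\textbf{Assertion (ii).} Put $L=\log x$ and let $Q$ be the set of primes in $(2L,5L]$. Let $\cU$ be the set of integers in $(x/2,x]$ composed of primes from $Q$, and let $\cV$ be the set of their proper divisors. In a chain of integers $\le x$, the term following an element of $\cU$ lies in $\cV$. Since $\cU\subset S(x,y)$, it suffices to prove that $|\cU|>|\cV|+1$.

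Define $\sigma>0$ by $\sum_{p\in Q}\log p/(p^\sigma-1)=L$. For fixed $t>1$, the value of this sum at $\log t/\log L$ is asymptotic to $3L/(t-1)$, by the prime number theorem. Hence $\sigma\log L\to\log4$, and $p^\sigma\to4$ uniformly for $p\in Q$.

Let $N$ be a random integer composed of primes from $Q$, with $\PP(N=n)=n^{-\sigma}/Z$, where $Z=\prod_{p\in Q}(1-p^{-\sigma})^{-1}$. The $v_p(N)$ are independent geometric variables. The variable $Y=\log(N/x)$ has mean $0$ and variance $V\asymp L\log L$. We claim that, for fixed $h>0$ and uniformly in real $v$,
\begin{equation}\label{llt}
\sqrt{2\pi V}\;\PP(v<Y\le v+h)=he^{-v^2/2V}+o(1).
\end{equation}

Let $\varphi$ be the characteristic function of $Y$. Lyapunov's theorem gives $\varphi(\tau/\sqrt V)\to e^{-\tau^2/2}$. Moreover, for an absolute constant $c>0$,
$$|\varphi(\tau)|=\prod_{p\in Q}\frac{1-p^{-\sigma}}{|1-p^{-\sigma+i\tau}|}\le e^{-cG(\tau)},\qquad G(\tau)=\sum_{p\in Q}(1-\cos(\tau\log p)).$$
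For $|\tau|\le1/\log(5L)$ we have $G(\tau)\gg V\tau^2$. Fix $T\ge1$. There are $\gg_T|Q|^2$ pairs $p,q\in Q$ with $1/(4T)\le\log(p/q)\le1/(2T)$. So for $1/\log(5L)\le|\tau|\le T$,
\begin{align*}
G(\tau)\ge|Q|-\Big|\sum_{p\in Q}p^{i\tau}\Big|&\ge\frac1{2|Q|}\sum_{p,q\in Q}\big(1-\cos(\tau\log(p/q))\big)\\
&\gg_T|Q|\tau^2\gg L/(\log L)^3.
\end{align*}
It follows that $\sqrt V\int_{-T}^T|\varphi(\tau)-e^{-V\tau^2/2}|\,d\tau\to0$ for every fixed $T$. The indicator function of $(0,h]$ has majorants and minorants, such as those of Selberg, that are arbitrarily close to it in $L^1$ and have compactly supported Fourier transforms. Fourier inversion applied to these gives \eqref{llt}.

Put $H=Zx^\sigma/\sqrt{2\pi V}$, which tends to infinity. Since $\sigma\to0$, \eqref{llt} gives
$$|\cU|=(\log2+o(1))H.$$
An element of $\cV$ obtained by removing $j\ge1$ prime factors from an element of $\cU$ lies in $(\frac12x(5L)^{-j},\,x(2L)^{-j}]$. The number of such elements is at most $Zx^\sigma(2L)^{-j\sigma}$ times the probability that $N$ lies in this interval. By \eqref{llt}, this number is $O(j3^{-j}H)$ uniformly in $j$, and for fixed $j$ it is at most
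$$\big(4^{-j}(\log2+j\log\tfrac52)+o(1)\big)H.$$
Summing over $j$, we get
$$|\cV|\le\big(\tfrac13\log2+\tfrac49\log\tfrac52+o(1)\big)H.$$
The constant here is less than $0.64$, whereas $\log2>0.69$. Theorem 2 is proved.

\section{Proof of Theorem 3}

Let $(x,y)$ run through a sequence along which $x\to\infty$ and $\theta\to t$. Then $\alpha\to s:=1-t$. We shall prove that $f(x,y)/\Psi$ tends to a limit $\kappa(t)$ depending only on $t$.

If $t=0$, Theorem 1 gives the limit $0$. Suppose that $t>0$, so that $u\to\infty$. Pairs with $y\le\frac13\log x$ can occur infinitely often only if $t=1$, and for large $x$ they satisfy $f(x,y)=\Psi$ by Theorem 2. As the limit for $t=1$ will turn out to be $1$, we may discard them. Thus $y\to\infty$, and \eqref{up}, applied at $x/d$, gives for each fixed real $d\ge1$
\begin{equation}\label{ratio}
\Psi(x/d,y)\sim d^{-s}\Psi.
\end{equation}

If $t=1$, then \eqref{fA}, Lemma 4 and \eqref{ratio} give, for each fixed $T\ge4$,
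$$f(x,y)\ge\Psi(x/(2^{10}T),y)-O(T^{-1/2}\Psi)=\big(1+o(1)-O(T^{-1/2})\big)\Psi.$$
So the limit is indeed $1$.

From now on $0<s<1$. If $n$ is chosen uniformly in $S(x,y)$, then \eqref{ratio} shows that $\PP(d\mid n,\ x/n\ge v)\to(dv)^{-s}$ for each integer $d\ge1$ and real $v\ge1$. Hence any finite collection of the variables $x/n$, $v_p(n)$ converges in law to independent variables $\xi$, $\nu_p$ with
\begin{equation}\label{law}
\PP(\xi\ge v)=v^{-s},\qquad\PP(\nu_p\ge j)=p^{-js}.
\end{equation}

\begin{lemma}
For each $\varepsilon\in(0,1)$ there is a $\delta>0$ such that the following holds far enough along the sequence. If at most $\delta\Psi$ disjoint chains in $S(x,y)$ contain $N$ integers in all, then $f(x,y)\ge N-8\varepsilon\Psi$.
\end{lemma}

\begin{proof}
Choose successively positive integers $M$, $I$, $B$, $r$ such that
$$1/M,\qquad2^{-Is},\qquad Me^{-B/2},\qquad4MB/r$$
are all at most $\varepsilon$. Let $z$ be large in terms of these and of $s$. Let $\delta$ be small in terms of $z$, and finally let $x$ be large. Put $\ell=\lceil Bz^s\rceil$ and $T=z/2^{10}$.

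\smallskip
\emph{Clearing a small set of integers.} The ratio of an edge with smaller end $n$ has at most $\log(x/n)/\log z$ prime factors exceeding $z$. Each $n$ lies on at most two edges of the given chains. By \eqref{down}, the total number of prime factors $>z$ in the ratios of these edges is thus at most
$$2\sum_{j\ge1}\Psi(x/z^j,y)\ll z^{-s}\Psi.$$
Since $s<1$, the interval $(z,2z]$ contains $\gg z/(M\ell\log z)$ disjoint sets of $M\ell$ primes. For one of these sets, say $Q$, only $O(MB\Psi\log z/z)$ edges have a ratio divisible by a prime of $Q$. Delete these edges.

Split $Q$ into sets $Q_j$ of $\ell$ primes, indexed by $j\in\mathbb Z/M\mathbb Z$. Let $h$ be the completely additive function with values in $\mathbb Z/M\mathbb Z$ that equals $j$ on $Q_j$ and $0$ at all other primes. It is constant on each remaining chain. Choose $c$ so that
$$R=\{n\in S(x,y):h(n)=c\}$$
has at most $\varepsilon\Psi$ elements. Discard the chains contained in $R$, and delete the powers of $2$, which number $O(\log x)=o(\Psi)$. We have lost at most $2\varepsilon\Psi$ integers, and are left with
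\begin{equation}\label{pieces}
k\ll(\delta+MB\log z/z)\Psi
\end{equation}
chains, all disjoint from $R\cup\cK(1)$.

\smallskip
\emph{The tree.} Let $E$ be the set of products $e$ of at most $r$ primes from $Q$ with $h(e)=c$. For $e\in E$, let $\cT_e$ be the tree given by Lemma 2 for $X=x/(2^{10}e)$ and the odd primes $\le y$ outside $Q$. The dilated trees $e\cT_e$ are disjoint and lie in $R$. Colour each properly with $1,\dots,5$. Join them into a single tree $\cT$ by adding the vertex $1$, if necessary, and the edges $1-e$ for $e\in E\setminus\{1\}$, with distinct colours $6,7,\dots$. The elements of $E$ are at most $(2z)^r$, so $\cT$ satisfies the conditions of Lemma 1 for large $x$. The sets $\cK(m)$, $m\in\cT$, lie in $R\cup\cK(1)$.

\smallskip
\emph{Most integers have a convenient divisor in $\cT$.} Write $n\in S(x,y)$ as $2^idm$, where $d$ is composed of primes from $Q$, and $m$ is odd and has no prime factor in $Q$. Call $n$ \emph{good} if
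\begin{itemize}
\item[(a)] $i\le I$;
\item[(b)] $d$ has a prime factor in every $Q_j$;
\item[(c)] $d$ has at most $r$ prime factors;
\item[(d)] $n$ is $(T,r+2)$-regular.
\end{itemize}
We have
$$\prod_{q\in Q_j}(1-q^{-s})\le e^{-B/2},\qquad\sum_{q\in Q}\frac1{q^s-1}\le4MB.$$
By \eqref{law} and Markov's inequality, each of (a), (b), (c) therefore fails for at most $(\varepsilon+o(1))\Psi$ integers. This is uniform in $Q$ and the $Q_j$, for which there are only finitely many possibilities. By Lemma 4, (d) fails for at most $\varepsilon\Psi$ integers if $z$ is large. So all but $5\varepsilon\Psi$ elements of $S(x,y)$ are good.

Let $n$ be good. For large $z$ we have $2^id\le2^I(2z)^r\le T^{r+1}$. By (d), every prime factor $p>T$ of $m$ then satisfies $a_{p-1}(m)\ge p^{r+2}/T^{r+1}\ge p$. Hence $F(m)\le Tm$. By (b), we can fix a prime $q\mid d$ with $h(q)=h(n)-c$. Then $e=d/q$ belongs to $E$, and
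$$2^{10}eF(m)\le zem\le n\le x.$$
So $\rho(n):=em$ is a vertex of $\cT$ dividing $n$. As $n=2^iq\rho(n)$, the map $\rho$ takes each value at most $(I+1)M\ell$ times.

\smallskip
\emph{Trimming.} Treat the $2k$ ends of the chains in turn. At each end, remove terms until we meet a good integer $n$ for which $\rho(n)$ has not yet been reserved, and then reserve $\rho(n)$. A chain that becomes empty is discarded. Each removed integer either is not good or has a reserved image under $\rho$. The number removed is thus at most
$$5\varepsilon\Psi+2k(I+1)M\ell.$$
By \eqref{pieces}, the second term is $\ll IMB(\delta z^s+MBz^{s-1}\log z)\Psi$. It is at most $\varepsilon\Psi$ by the choice of $z$ and $\delta$. Lemma 1 now joins the surviving chains into one chain in $S(x,y)$, with at least $N-8\varepsilon\Psi$ terms.
\end{proof}

Fix $\lambda\ge1$. Define the \emph{score} of a family of $k\ge0$ disjoint chains, containing $N$ integers in all, to be $N-\lambda k$. Let $\Phi_\lambda(X,z)$ be the greatest score of a family in $S(X,z)$. It lies between $0$ and $\Psi(X,z)$. For $2\le z\le y$ we have
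\begin{equation}\label{score}
0\le\Phi_\lambda(x,y)-\sum_{\substack{b\in S(x,y)\\P^-(b)>z}}\Phi_\lambda(x/b,z)\le(1+\lambda)\Psi(x/z,y).
\end{equation}
The first inequality holds because the sets $bS(x/b,z)$ partition $S(x,y)$. For the second, delete the integers $\le x/z$ from an optimal family. Each deletion lowers the score by at most $1+\lambda$, and $b_z(n)$ is constant on each remaining chain.

The sum in \eqref{score} equals
$$\sum_{n\in S(x,y)}g\Big(\frac xn\,a_z(n)\Big),\qquad\text{where }g(X)=\frac{\Phi_\lambda(X,z)}{\Psi(X,z)}.$$
The function $g$ is bounded, and continuous except at integers. For fixed $z$, \eqref{law} shows that its argument converges in law to $\xi\prod_{p\le z}p^{\nu_p}$, which has no atoms. So the sum is $(\gamma+o(1))\Psi$, where $\gamma$ depends only on $\lambda$, $z$ and $t$. All limit points of $\Phi_\lambda(x,y)/\Psi$ then lie in $[\gamma,\gamma+(1+\lambda)z^{-s}]$. Since $z$ is arbitrary, $\Phi_\lambda(x,y)/\Psi$ tends to a limit $\kappa_\lambda(t)$ depending only on $\lambda$ and $t$. This limit is non-increasing in $\lambda$, and we put
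$$\kappa(t)=\lim_{\lambda\to\infty}\kappa_\lambda(t).$$

From $f(x,y)\le\Phi_\lambda(x,y)+\lambda$ we get $\limsup f(x,y)/\Psi\le\kappa(t)$. Conversely, an optimal family has non-negative score, and so has at most $\Psi/\lambda$ chains. For $\lambda\ge1/\delta$, Lemma 7 gives $f(x,y)\ge\Phi_\lambda(x,y)-8\varepsilon\Psi$. Hence $f(x,y)/\Psi\to\kappa(t)$.

The limit is now established for every $t\in[0,1]$. If $t_k\to t$, choose pairs $(x_k,y_k)$ with $x_k\ge k$ at which $\theta$ and $f/\Psi$ are within $1/k$ of $t_k$ and $\kappa(t_k)$ respectively. Applying the result to this sequence gives $\kappa(t_k)\to\kappa(t)$. So $\kappa$ is continuous, and the uniformity in Theorem 3 follows from the compactness of $[0,1]$.

Finally let $0<t<1$. Then $\log(2u)/\log(uy)\to t/(1+t)$, so $\kappa(t)\asymp t$ by Theorem 1. Choose $z$ with $z^{-s}<1-2^{-s}$. In a chain of integers $\le x$, a term $n>x/2$ with $P^-(n)>z$ can only be followed by an integer $n'\le x/z$ with $P^-(n')>z$. Counting both kinds of integers by \eqref{law}, we obtain
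$$1-\kappa(t)\ge(1-2^{-s}-z^{-s})\prod_{p\le z}(1-p^{-s})>0.$$
Theorem 3 is proved. The corollary follows from the continuity of $\kappa$ and the fact that $\kappa$ takes the values $0$ and $1$ only at $0$ and $1$ respectively.

\end{document}
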